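\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Prescribed complementary types]{Non-simple polarised abelian varieties with prescribed complementary types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

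\begin{abstract}
Let $\cE_D(D_1,\dots,D_r)$ be the locus of complex abelian varieties with a polarisation of type $D$ that are sums of complementary abelian subvarieties of types $D_1,\dots,D_r$. For arbitrary dimension, types and number of summands, we show that this locus is non-empty if and only if, for every prime power $q$, the numbers of entries of $D,D_1,\dots,D_r$ divisible by $q$ satisfy the polygon inequalities. In the same generality we determine when it is irreducible. This extends theorems of Auffarth and Bor\'owka on abelian surfaces. For surfaces we also find the exact number of irreducible components, which answers a question of theirs in the negative.
\end{abstract}

\maketitle

\section{Introduction}
On a principally polarised complex abelian variety, the type of an abelian subvariety determines the type of its complement, and the varieties that have a subvariety of a given type form an irreducible locus in moduli \cite{Deb,Bor}. For other polarisations both statements fail. Two basic questions arise: which types can be complementary, and when is the corresponding locus irreducible?

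Guerra \cite{G} described the irreducible components in terms of discrete data, leaving open which data exist. For surfaces, van der Geer \cite[Ch.~IX]{vdG} counted the components of a Humbert surface of given discriminant, but the discriminant neither determines nor is determined by the exponents of the elliptic curves.

Auffarth and Bor\'owka \cite{AB} answered the first question for surfaces. Let $\cE_d(m,n)$ be the locus of $(1,d)$-polarised surfaces with complementary elliptic curves of exponents $m$ and $n$. Their main theorem \cite[Prop.~2.2, Thm.~4.2, Rem.~7.3]{AB} says that it is non-empty exactly when
\begin{equation}\label{eqlcm}
\lcm(m,n)=\lcm(m,d)=\lcm(n,d).
\end{equation}
They also proved that it is then irreducible if $d$ is square-free, gave a lower bound for the number of components of $\cE_d(d,d)$, and asked whether that bound is exact.

In this paper we answer both questions in every dimension and for any number of subvarieties. Let $r\ge2$, and let $D=D_0,D_1,\dots,D_r$ be polarisation types of positive lengths $g,g_1,\dots,g_r$, where $g=g_1+\dots+g_r$. The first entry of a type need not be $1$. Abelian subvarieties are called \emph{complementary} if their symmetric idempotents add up to the identity. In the moduli space $\cA_D$ of polarised abelian varieties of type $D$, consider
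\[
\cE_D(D_1,\dots,D_r):=\left\{(A,\mathcal L)\in\cA_D:\begin{array}{l}A\text{ has complementary subvarieties }X_1,\dots,X_r\\ \text{with }\mathcal L|_{X_i}\text{ of type }D_i\end{array}\right\}.
\]
For a prime $p$, which we omit from the notation, and for $t\ge1$, put
\[
a(t)=(a_0(t),\dots,a_r(t)),\qquad a_i(t)=\text{the number of entries of $D_i$ divisible by }p^t.
\]
A vector of non-negative integers is a \emph{polygon} if each entry is at most the sum of the others. A polygon is \emph{flat} if some entry equals the sum of the others. In particular the zero vector is flat. Our first result is the following.

\begin{thm}[see Theorem \ref{nonempty}]
The locus $\cE_D(D_1,\dots,D_r)$ is non-empty if and only if $a(t)$ is a polygon for every prime $p$ and every $t\ge1$.
\end{thm}

For $\cE_d(m,n)$ the condition says that no prime power divides exactly one of $d,m,n$, which is \eqref{eqlcm}. To prove the theorem we encode a component by a Lagrangian subgroup in a sum of $r+1$ finite symplectic modules, so that $D$ plays the same role as the $D_i$. We then construct the $p$-torsion of this subgroup by linear algebra over $\F_p$, one value of $t$ at a time. Keeping track of the choices in the construction gives the second result.

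\begin{thm}[see Theorem \ref{irreducible}]
A non-empty locus $\cE_D(D_1,\dots,D_r)$ is irreducible if and only if for every prime $p$ one of the following holds.
\begin{enumerate}
\item[(I)] All $a(t)$ are flat.
\item[(II)] There is exactly one $t$ for which $a(t)$ is not flat. This $a(t)$ has exactly three non-zero entries, and their indices can be named $j,k,l$ so that, with $b=a_l(t)$, we have $|a_j(t)-a_k(t)|=b-1$ and either $a(t+1)=0$ or
\[
a_l(t+1)=b\quad\text{and}\quad |a_j(u)-a_k(u)|=a_l(u)\in\{0,b\}\ \text{ for all }u>t.
\]
\item[(III)] $p=2$, and for some $t$ the vector $a(t)$ has three entries $1$ and all others $0$, while $a(u)$ is flat for $u<t$ and $a(u)\in\{a(t),0\}$ for $u>t$.
\end{enumerate}
\end{thm}

In general we express the number of components as the number of orbits of a finite group, without a closed formula. For surfaces we evaluate it. Write $v_p$ for the $p$-adic valuation, let $\kappa_p=\lfloor v_p(\gcd(m,n,d))/2\rfloor$, and put
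\[
h(m,n,d)=\prod_p h_p,\qquad
h_p=\begin{cases}1+(p-2)\dfrac{p^{\kappa_p}-1}{p-1}&\text{if }v_p(m)=v_p(n)=v_p(d),\\[2mm] p^{\kappa_p}&\text{otherwise.}\end{cases}
\]

\begin{thm}[see Theorem \ref{surfaces}]
Assume \eqref{eqlcm}. If $m\ne n$, then $\cE_d(m,n)$ has $h(m,n,d)$ irreducible components. If $m=n=cd$, it has $(h(m,m,d)+h')/2$ components, where $h'$ counts the pairs $(\ell,w)$ with $\ell\ge1$, $\ell^2\mid d$, $w\in(\Z/\ell)^*$ and $cw\equiv2\pmod\ell$.
\end{thm}

Question 5.11 of \cite{AB} asks whether $\cE_d(d,d)$ has $\sigma(q)$ components, where $q$ is the largest odd number with $q^2\mid d$ and $\sigma$ counts divisors. This turns out to be true only for $q=1$ and $q=3$ (Corollary \ref{question}). As an application of the three theorems, we obtain a restriction on the degrees of elliptic coverings for completely decomposable Jacobians of any genus, and we describe the corresponding loci in genus $3$.

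Several of our tools have been used before. The description of overlattices by isotropic subgroups is standard, see \cite{N,Deb,Bor}. The necessity of the polygon inequalities is a version of Thompson's relation for the invariant factors of a sum of matrices \cite{T}. Lagrangian subgroups of orthogonal sums also appear in quantum information theory, as stabiliser states. For three summands of square-free exponent they are classified in \cite{BFG,LG}, and the blocks in Section \ref{extending} are the EPR and GHZ states of those papers. Three summands of prime power exponent are studied in \cite{WJ}, under a coarser equivalence than the one needed here.

Section \ref{prelim} translates the problem into group theory, and Section \ref{groups} contains the results on symplectic modules that we need. We prove the criterion for non-emptiness in Section \ref{existence}, count components for surfaces in Section \ref{count}, and prove the criterion for irreducibility in Section \ref{irr}. Section \ref{appl} contains the application to curves.

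\section{Preliminaries on complementary subvarieties}\label{prelim}
A \emph{symplectic module} is a finite abelian group $K$ with a non-degenerate alternating form $\omega\colon K\times K\to\Q/\Z$. Its group of isometries is denoted by $\Sp(K)$. A subgroup $L$ is \emph{Lagrangian} if $L=L^\perp$, and every isotropic subgroup lies in a Lagrangian one. If $\Lambda$ is a lattice with a non-degenerate integral alternating form of type $(d_1,\dots,d_g)$ and $\Lambda^\vee$ is its dual, then $K(\Lambda)=\Lambda^\vee/\Lambda\cong\bigoplus(\Z/d_i)^2$ is a symplectic module. Every symplectic module is of this form, so it is determined up to isometry by its underlying group. We write $\rk$ for the minimal number of generators of a finite abelian group.

The following lemma is known \cite{Br}. We include a short proof.

\begin{lemma}\label{liftSp}
The map $\Sp(\Lambda)\to\Sp(K(\Lambda))$ is surjective.
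\end{lemma}
\begin{proof}
By strong approximation for the symplectic group we may work over the $p$-adic integers. We show by induction that, for lattices of equal rank, any isometry $\gamma\colon K(\Lambda)\to K(\Lambda')$ lifts. This is clear if the lattices are unimodular. Otherwise let $p^t$ be the exponent of $K(\Lambda)$, and take $x,y\in\Lambda^\vee$ with $\omega(x,y)=p^{-t}$. Lift $\gamma(x),\gamma(y)$ to $x',y'\in\Lambda'^\vee$. After multiplying $y'$ by a unit congruent to $1$ modulo $p^t$, we have $\omega(x',y')=p^{-t}$. Since $p^t\omega$ is integral on both dual lattices, the planes $\langle x,y\rangle$ and $\langle x',y'\rangle$ split off orthogonally. Apply the induction hypothesis to their complements.
\end{proof}

Let $K=K_0\oplus\dots\oplus K_r$ be an orthogonal sum of symplectic modules. A \emph{gluing} of $K$ is a Lagrangian subgroup $L$ with $L\cap K_i=0$ for all $i$. For any Lagrangian $L$, the projection $\pr_i(L)$ is the orthogonal complement of $L\cap K_i$ in $K_i$. So it is equivalent to ask that $L$ projects onto every $K_i$. Let $\cC(K)$ be the set of orbits of $\prod\Sp(K_i)$ on gluings. It does not depend on the order of the summands, and it is the product of the sets $\cC(K_{(p)})$ for the $p$-primary parts $K_{(p)}$.

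Suppose that $K_i=K(\Lambda_i)$ for $i\ge1$. We call an overlattice $\Lambda\supset\Lambda_1\oplus\dots\oplus\Lambda_r$ of finite index \emph{allowable} if the form is integral on $\Lambda$, each $\Lambda_i$ is primitive in $\Lambda$, and $K(\Lambda)\cong K_0$.

\begin{lemma}\label{overlattices}
The orbits of $\prod_{i\ge1}\Sp(\Lambda_i)$ on allowable overlattices correspond bijectively to $\cC(K)$. If $\Lambda$ corresponds to $L$, then $L\cong\Lambda^\vee/\bigoplus\Lambda_i$ as a group.
\end{lemma}
\begin{proof}
Put $K_+=\bigoplus_{i\ge1}K_i$. Via $\Gamma=\Lambda/\bigoplus\Lambda_i$, allowable overlattices correspond to isotropic subgroups $\Gamma\subset K_+$ with $\Gamma\cap K_i=0$ for $i\ge1$ and $\Gamma^\perp/\Gamma\cong K_0$. Given $\Gamma$, choose an isomorphism $\Gamma^\perp/\Gamma\to K_0$ that changes the sign of the form. It is unique up to $\Sp(K_0)$, and the graph of $\Gamma^\perp\to K_0$ is a gluing. Conversely, a gluing $L$ is such a graph for $\Gamma=L\cap K_+$. We conclude by Lemma \ref{liftSp}.
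\end{proof}

Now let $\Lambda_i$ be the standard lattice of type $D_i$ and $K_i=K(\Lambda_i)$, for $0\le i\le r$. Let $\Sigma$ be the group of permutations of the indices that fix $0$ and preserve the types. It acts on $K$ by permuting identical summands.

\begin{proposition}\label{components}
The locus $\cE_D(D_1,\dots,D_r)$ is closed. Its irreducible components have dimension $\sum_{i\geq1} g_i(g_i+1)/2$ and correspond bijectively to $\cC(K)/\Sigma$.
\end{proposition}
\begin{proof}
Subvarieties $X_1,\dots,X_r$ of $A$ are complementary if and only if $H_1(A,\Q)$ is the orthogonal direct sum of the $H_1(X_i,\Q)$. So, as in \cite{G}, each of the finitely many allowable overlattices $\Lambda$ gives a map from the product of Siegel spaces $\prod\mathfrak h_{g_i}$ to $\cA_D$, and our locus is the union of the images $Z_\Lambda$. This map factors through a morphism from an irreducible product of moduli spaces with level structure. The morphism has finite fibres, because an abelian variety has only countably many abelian subvarieties. It is proper, because potentially good reduction passes to abelian subvarieties \cite{ST}. Hence $Z_\Lambda$ is closed and irreducible of the stated dimension.

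Clearly $Z_\Lambda$ depends only on the class of $\Lambda$ in $\cC(K)/\Sigma$. At a very general point $A$ of $Z_\Lambda$, the $X_i$ are simple and pairwise non-isogenous. Any $r$ non-zero complementary subvarieties of $A$ are then the $X_i$ in some order. So if $A$ also lies in $Z_{\Lambda'}$, then $\Lambda$ and $\Lambda'$ have the same class in $\cC(K)/\Sigma$.
\end{proof}

\begin{proposition}\label{necessary}
If $K$ has a gluing, then $a(t)$ is a polygon for all $p$ and $t$.
\end{proposition}
\begin{proof}
We may assume that $K$ is a $p$-group. A gluing $L$ maps onto $K_i$ and embeds in $\bigoplus_{j\ne i}K_j$. Hence $2a_i(t)=\rk p^{t-1}K_i\le\rk p^{t-1}L\le\sum_{j\ne i}2a_j(t)$.
\end{proof}

\subsection{Notation for polygons}
Let $\eps_0,\dots,\eps_r$ be the unit vectors, and put $\eps_T=\sum_{i\in T}\eps_i$. For a vector $a$, put $|a|=\sum a_i$ and $s_i(a)=|a|-2a_i$. We abbreviate $s_i(a(t))$ to $s_i(t)$. A non-negative vector is a polygon when all $s_i(a)\ge0$, and it is flat when moreover some $s_i(a)=0$. For $i\ne j$ we have
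\begin{equation}\label{twoslacks}
s_i(a)+s_j(a)=2\sum_{k\ne i,j}a_k.
\end{equation}
Thus a polygon has $s_i=s_j=0$ if and only if it is supported on $\{i,j\}$, if and only if it is a multiple of $\eps_i+\eps_j$. In particular, at most two of the $s_i$ vanish on a non-zero polygon, and a non-flat polygon has at least three non-zero entries.

\section{Symplectic modules of prime power order}\label{groups}
In this section $K=K_0\oplus\dots\oplus K_r$ is a $p$-group, and $2a_i(t)=\rk p^{t-1}K_i$. We assume that all $a(t)$ are polygons. The group $pK$ with the form $(px,py)\mapsto p\,\omega(x,y)$ is again a symplectic module, and its sequence of polygons is $a(2),a(3),\dots$.

\begin{lemma}\label{scaling}
If $a(1)$ is flat, there is a bijection $\cC(K)\to\cC(pK)$. It sends the class of $L$ to the class of a gluing that is isomorphic to $pL$ as a group.
\end{lemma}
\begin{proof}
Renumber the summands so that $s_0(1)=0$. For $i\ge1$ write $K_i=K(\Lambda_i)$ with $\Lambda_i$ of rank $2a_i(1)$, possibly zero. The form on $\Lambda_i$ is divisible by $p$. An allowable overlattice $\Lambda$ has rank $2a_0(1)=\rk K_0$, so its form is divisible by $p$ as well. Dividing the form by $p$ therefore identifies the allowable overlattices for $K$ with those for $pK$, and it replaces $\Lambda^\vee$ by $p\Lambda^\vee$. Now apply Lemma \ref{overlattices}.
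\end{proof}

\subsection{Shadows}
The $\F_p$-vector space $U=K[p]$ is filtered by $U^t=U\cap p^{t-1}K$, $t\ge1$. Put $G^t=U^t/U^{t+1}$. The pairing $(p^{t-1}x,y)\mapsto\omega(x,y)\in\frac1p\Z/\Z\cong\F_p$ on $U^t$ induces a symplectic form on $G^t$, as one sees in a standard basis. We define $U_i$, $U_i^t$ and $G_i^t$ from $K_i$ in the same way. Then
\[
\dim U_i^t=2a_i(t),\qquad \dim G_i^t=2\delta_i(t),\qquad\text{where }\delta(t)=a(t)-a(t+1).
\]
Let $P_i$ be the group of linear automorphisms of $U_i$ that preserve the filtration and the forms on all $G_i^t$, and let $P=\prod P_i$.

For a subspace $S\subset U$ write $S^u=S\cap U^u$. A \emph{$t$-shadow} is a subspace $S\subset U^t$ that meets every $U_i$ trivially and such that $S^u$ has Lagrangian image in $G^u$ for all $u\ge t$. It has dimension $|a(t)|$. A \emph{shadow} is a $1$-shadow.

\begin{lemma}\label{liftshadow}
Every shadow equals $L[p]$ for some gluing $L$. The maps $\Sp(K_i)\to P_i$ are surjective.
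\end{lemma}
\begin{proof}
Let $S\subset U$ be any subspace such that every $S^t$ has Lagrangian image in $G^t$. We construct a Lagrangian $L$ with $L[p]=S$. Choose a basis $y_1,\dots,y_N$ of $S$ and integers $1\le t_1\le\dots\le t_N$ such that the $y_\nu$ with $t_\nu\ge t$ form a basis of $S^t$ for each $t$. Write $y_\nu=p^{t_\nu-1}x_\nu$. For any such choice, the $x_\nu$ generate a direct sum $L$ of cyclic groups with $L[p]=S$ and $|L|=\prod p^{t_\nu}=|K|^{1/2}$. It remains to make $L$ isotropic.

Suppose that $B=\langle x_1,\dots,x_{\nu-1}\rangle$ is isotropic, and put $t=t_\nu$. Since $B[p]\cap U^{t+1}=0$, the group $B\cap p^{t-1}K$ has no element of order $p^2$. So it lies in $S^t$, on which $\omega(x_\nu,\cdot)$ vanishes by hypothesis. Hence
\[
x_\nu\in(B\cap p^{t-1}K)^\perp=B^\perp+K[p^{t-1}],
\]
and we can move $x_\nu$ into $B^\perp$ without changing $y_\nu$. This gives $L$. If $S$ is a shadow, then $L$ is a gluing.

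For the second assertion, apply the construction to the graph of $\gamma\in P_i$ in the module $(K_i,\omega)\oplus(K_i,-\omega)$. The resulting Lagrangian meets both summands trivially, so it is the graph of an isometry that induces $\gamma$.
\end{proof}

In general the $p$-torsion of a gluing need not be a shadow, but we have the following partial converse.

\begin{lemma}\label{socle}
Suppose that $a(t)$ is flat for all $t\ge2$. Then $L[p]$ is a shadow for every gluing $L$. Two gluings with the same $p$-torsion differ by an element of $\prod\Sp(K_i)$ that acts trivially on $U$.
\end{lemma}
\begin{proof}
We use induction on the exponent of $K$. Choose $j$ with $s_j(2)=0$. The subgroup $pL$ is isotropic in the symplectic module $pK$ and projects onto each $pK_i$, so it lies in a gluing $L'$ of $pK$. As $L'$ embeds in $\bigoplus_{i\ne j}pK_i$, we have $\rk L'\le\rk pK_j$. Therefore the projection
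\begin{equation}\label{nakayama}
L'/pL'\longrightarrow pK_j/p^2K_j
\end{equation}
is bijective, and Nakayama's lemma gives $pL=L'$. The orthogonal complement of $pL$ in the module $pK$ is $L\cap pK$, so $L\cap pK=pL$. For $S=L[p]$ we get $S^2=(pL)[p]$, which is a $2$-shadow by induction. Moreover $|S|=|L|/|pL|=p^{|a(1)|}$, so the isotropic image of $S$ in $G^1$ is Lagrangian. Thus $S$ is a shadow.

Now let $L_1[p]=L_2[p]=S$. By induction, $pL_1$ and $pL_2$ differ by an element of $\prod\Sp(pK_i)$ that is trivial on $U^2$. Write $K_i$ as an orthogonal sum $B_i\oplus K(\Lambda_i)$, where $pB_i=0$ and the form on $\Lambda_i$ is divisible by $p^2$. Lemma \ref{liftSp}, applied to $(\Lambda_i,\omega/p)$, extends our element to the $K(\Lambda_i)$, and we let it act trivially on the $B_i$. The extension is trivial on $U$. So we may assume that $pL_1=pL_2$.

For $x\in L_1$ there is now $\theta x\in U$, unique modulo $S$, with $x+\theta x\in L_2$. The homomorphism $\theta\colon L_1\to U/S$ vanishes on $pL_1+S$. Both $x$ and $x+\theta x$ are orthogonal to $S$, and $S$ has Lagrangian image in $G^1$, so we can take $\theta x\in U^2$. Since $U^2$ is isotropic in $K$, the isotropy of $L_2$ says that $\beta(x,y)=\omega(\theta x,y)$ is a symmetric form on $L_1/(pL_1+S)$.

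By \eqref{nakayama}, the projection identifies this quotient with $K_j/(pK_j+U_j)$, whose dual is $U_j^2$. Hence there is a homomorphism $\xi\colon K_j\to U_j^2$, vanishing on $U_j$, with $\omega(\xi\pr_jx,\pr_jy)=\beta(x,y)$ for $x,y\in L_1$. As $\beta$ is symmetric, $1+\xi\in\Sp(K_j)$. Finally $\xi\pr_jx-\theta x\in L_1^\perp\cap U=S$, so $1+\xi$ takes $L_1$ to $L_2$.
\end{proof}

\subsection{Extending shadows}\label{extending}
Let $T$ be a set of at least two indices. In an orthogonal sum of symplectic planes over $\F_p$ with symplectic bases $e_i,f_i$ ($i\in T$), the subspace
\[
\Big\langle\sum_{i\in T}e_i,\ \ f_i-f_j\ (i,j\in T)\Big\rangle
\]
is Lagrangian and meets each plane trivially. We call it the \emph{block} of $T$.

\begin{lemma}\label{blocks}
Every polygon $a$ is a sum of vectors $\eps_T$ with $|T|=2$ and at most one vector $\eps_T$ with $|T|=3$. Hence an orthogonal sum of symplectic spaces of dimensions $2a_i$ has a Lagrangian that meets each summand trivially.
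\end{lemma}
\begin{proof}
If $|a|$ is even, list the indices in order, repeating $i$ exactly $a_i$ times, and pair position $\nu$ with position $\nu+|a|/2$. If $|a|$ is odd, all $s_i(a)$ are odd. Let $T$ consist of the positions of three largest entries. If $i\notin T$ and $a_i>0$, then $s_i(a)\ge2a_i$, so $s_i(a)\ge3$. It follows that $a-\eps_T$ is a polygon with even sum. For the last assertion take the direct sum of the corresponding blocks.
\end{proof}

For a $t$-shadow $S$ and $u\ge t$, define
\[
Q_i^u=U^u/(S^u+U_i^u),\qquad\text{so that}\quad\dim Q_i^u=s_i(u).
\]
Fix a $(t+1)$-shadow $S^{t+1}$. An \emph{extension} of it is a $t$-shadow $S$ with $S\cap U^{t+1}=S^{t+1}$. Write $G=G^t$, $G_i=G_i^t$ and $W=U^{t+1}/S^{t+1}$, and choose splittings $U_i^t=G_i\oplus U_i^{t+1}$. The extensions are exactly the subspaces
\[
S=\{x+y:\ x\in M,\ y\in U^{t+1},\ y+S^{t+1}=\phi(x)\},
\]
where $M\subset G$ is Lagrangian and $\phi\colon M\to W$ is a linear map that induces an injection $M\cap G_i\to Q_i^{t+1}$ for each $i$. The last condition is a restatement of $S\cap U_i=0$. We denote the image of this injection by $J_i$. The snake lemma gives an exact sequence, independent of the splittings,
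\begin{equation}\label{snake}
0\to M\cap G_i\to Q_i^{t+1}\to Q_i^t\to G/(M+G_i)\to0.
\end{equation}

Call a vector $\mu$ of non-negative integers \emph{admissible} (at $t$) if $\delta(t)-\mu$ is a polygon and $\mu_i\le s_i(t+1)$ for all $i$.

\begin{lemma}\label{extend}
If $\mu$ is admissible, then any subspaces $J_i\subset Q_i^{t+1}$ of dimensions $\mu_i$ arise from an extension of $S^{t+1}$.
\end{lemma}
\begin{proof}
Choose isotropic subspaces $I_i\subset G_i$ of dimensions $\mu_i$, and let $I_i^\perp$ be the orthogonal complement in $G_i$. By Lemma \ref{blocks}, the space $\bigoplus I_i^\perp/I_i$ has a Lagrangian that meets each summand trivially. Its preimage $M$ is Lagrangian in $G$, and $M\cap G_i=I_i$. The sum of the $I_i$ is direct, so we can prescribe $\phi$ on each of them freely.
\end{proof}

Fix an index $k$ and put $G'=\bigoplus_{i\ne k}G_i$ and $I=M\cap G_k$. The projection $M\to G_k$ has image $I^\perp$ and kernel $M\cap G'$. Hence
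\begin{equation}\label{dimension}
\dim I-\dim(M\cap G')=-s_k(\delta(t))=s_k(t+1)-s_k(t).
\end{equation}

\begin{lemma}\label{unique}\leavevmode
\begin{enumerate}
\item[(a)] If $s_k(t)=0$, then any two extensions of $S^{t+1}$ differ by an element of $P_k$. For $i\ne k$, the space $Q_i^t$ has a natural filtration with successive quotients
\[
Q_i^{t+1},\qquad\bigoplus_{l\ne i,k}G_l^t,\qquad(Q_k^{t+1})^*.
\]
\item[(b)] If $\delta(t)$ is supported on $\{j,k\}$, where $j\ne k$ and $s_j(t+1)=0$, then every extension has $\dim J_k=s_k(t+1)-s_k(t)$. Two extensions with the same $J_k$ differ by an element of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), the bound $\dim I\le s_k(t+1)$ and \eqref{dimension} give $M\cap G'=0$ and $J_k=Q_k^{t+1}$. In case (b), the space $M\cap G'=M\cap G_j$ embeds in $Q_j^{t+1}=0$, and \eqref{dimension} gives $\dim J_k$. So in both cases $M$ is the graph of a surjection $f\colon I^\perp\to G'$ that has kernel $I$ and changes the sign of the form. We regard $\phi$ as a map on $I^\perp\subset G_k$, and let $\bar\phi\colon I^\perp\to Q_k^{t+1}$ be the induced map.

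Every linear map $\psi\colon G_i\to U_i^{t+1}$ gives an element of $P_i$ that is trivial on $U^{t+1}$, fixes $M$ and adds $\psi\circ\pr_i$ to $\phi$. In case (b), the space $U_j^{t+1}$ maps onto $W$, so with $i=j$ we can add to $\phi$ any map that vanishes on $I$. We may therefore assume that $\bar\phi$ has image $J_k$. In case (a) this is automatic.

Now $(\bar\phi,f)\colon I^\perp\to J_k\oplus G'$ is bijective. Given two extensions, we obtain an isometry $I_1^\perp\to I_2^\perp$ compatible with these maps, and by Witt's theorem it extends to an element of $\Sp(G_k)$. After applying it, we have $M_1=M_2$, and $\phi_1-\phi_2$ takes values in the image of $U_k^{t+1}$. This difference is removed by a suitable $\psi$ with $i=k$.

It remains to find the filtration in (a). Since $M\cap G'=0$, the sequence \eqref{snake} shows that $Q_i^{t+1}$ embeds in $Q_i^t$ with quotient $G/(M+G_i)$, and $G'/G_i$ embeds in this quotient. What is left is $G/(M+G')$, which is dual to $M\cap G_k\cong Q_k^{t+1}$.
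\end{proof}

\section{Non-emptiness of $\cE_D(D_1,\dots,D_r)$}\label{existence}

\begin{lemma}\label{allextend}
In the setting of Section \ref{groups}, every $(t+1)$-shadow has an extension. Hence shadows exist, and every $t$-shadow equals $S^t$ for some shadow $S$.
\end{lemma}
\begin{proof}
By Lemma \ref{extend} it suffices to find an admissible vector. If $\delta(t)$ is a polygon, take $\mu=0$. Otherwise $c=-s_k(\delta(t))$ is positive for some $k$, and we take $\mu=c\eps_k$. The $k$-th entry of $\delta(t)-\mu$ is the sum of the others, so this vector is a polygon. Also $s_k(t+1)-c=s_k(t)\ge0$, so $\mu$ is admissible. Finally, the zero subspace is a $t$-shadow for large $t$.
\end{proof}

\begin{theorem}\label{nonempty}
The locus $\cE_D(D_1,\dots,D_r)$ is non-empty if and only if $a(t)$ is a polygon for every prime $p$ and every $t\ge1$. It is then of pure dimension $\sum_{i\ge1} g_i(g_i+1)/2$.
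\end{theorem}
\begin{proof}
By Proposition \ref{components}, the locus is non-empty if and only if every $K_{(p)}$ has a gluing. The condition is necessary by Proposition \ref{necessary}. If it holds, then $K_{(p)}$ has a shadow by Lemma \ref{allextend}, and hence a gluing by Lemma \ref{liftshadow}.
\end{proof}

\begin{corollary}\label{elliptic}
Let $g\ge2$. An abelian variety of type $(1,\dots,1,d_0)$ that is the sum of $g$ complementary elliptic curves of exponents $d_1,\dots,d_g$ exists if and only if each of $d_0,d_1,\dots,d_g$ divides the least common multiple of the others.
\end{corollary}
\begin{proof}
A vector of zeros and ones is a polygon unless it has exactly one non-zero entry.
\end{proof}

\section{The number of components for surfaces}\label{count}
Let $\Lambda_1=\langle e_1,e_2\rangle$ and $\Lambda_2=\langle f_1,f_2\rangle$, with $\omega(e_1,e_2)=m$ and $\omega(f_1,f_2)=n$. For positive integers $\beta\mid\alpha$ and for $u\in(\Z/\beta)^*$, let $\Lambda(\alpha,\beta,u)$ be the lattice with basis
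\[
e_1,\quad e_2,\quad \frac{e_1+f_1}{\alpha},\quad\frac{ue_2+f_2}{\beta}.
\]

\begin{lemma}\label{normalform}
Every overlattice of $\Lambda_1\oplus\Lambda_2$ of finite index in which both summands are primitive is equivalent under $\SL_2(\Z)\times\SL_2(\Z)$ to exactly one $\Lambda(\alpha,\beta,u)$. The form on it is integral of type $(1,d)$ if and only if
\begin{equation}\label{typecond}
\alpha\beta=\frac{mn}{d},\qquad\alpha\mid m,\qquad\alpha\beta\mid um+n,\qquad\gcd\Big(\frac m\alpha,\frac{um+n}{\alpha\beta}\Big)=1.
\end{equation}
\end{lemma}
\begin{proof}
Such an overlattice is given by the graph of an isomorphism $H_2\to H_1$ between finite subgroups $H_i\subset\Lambda_i\otimes\Q/\Z$. Say $H_i\cong\Z/\alpha\oplus\Z/\beta$ with $\beta\mid\alpha$. On $\beta$-torsion this is an isomorphism $\frac1\beta\Lambda_2/\Lambda_2\to\frac1\beta\Lambda_1/\Lambda_1$, with some determinant $u\in(\Z/\beta)^*$. The triple $(\alpha,\beta,u)$ is an invariant of the orbit.

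By the elementary divisor theorem we may assume that $H_1=\langle e_1/\alpha,e_2/\beta\rangle$ and $H_2=\langle f_1/\alpha,f_2/\beta\rangle$. We have to show that an automorphism of $H_1$ with determinant $1$ on $H_1[\beta]$ comes from $\SL_2(\Z)$. It is induced by an integer matrix $\left(\begin{smallmatrix}x&y\\z\alpha/\beta&w\end{smallmatrix}\right)$ whose determinant is $1$ modulo $\beta$. Here $x$ is prime to $\alpha/\beta$, because the image of $e_1/\alpha$ has order $\alpha$. So, by adding a multiple of $\beta$ to $w$, we can make the determinant $1$ modulo $\alpha$ without changing the automorphism. Now use the surjectivity of $\SL_2(\Z)\to\SL_2(\Z/\alpha)$.

Up to sign, the entries of the Gram matrix of the given basis are $0$, $m$, $m/\alpha$, $um/\beta$ and $(um+n)/(\alpha\beta)$, and its Pfaffian is $mn/(\alpha\beta)$. This gives \eqref{typecond}.
\end{proof}

\begin{theorem}\label{surfaces}
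Assume \eqref{eqlcm}, and let $K$ be the module attached to the types $(1,d)$, $(m)$, $(n)$. Then $|\cC(K)|=h(m,n,d)$. If $m\ne n$, this is the number of irreducible components of $\cE_d(m,n)$. If $m=n=cd$, the number of components is $(h(m,m,d)+h')/2$, where
\[
h'=\#\{(\ell,w):\ \ell\ge1,\ \ell^2\mid d,\ w\in(\Z/\ell)^*,\ cw\equiv2\ (\mathrm{mod}\ \ell)\}.
\]
\end{theorem}
\begin{proof}
First let $m=n=cd$, and put $\ell=m/\alpha$. By \eqref{typecond} we have $\beta=c\ell$, so $\beta\mid\alpha$ means $\ell^2\mid d$. The remaining conditions say that $u=cw-1$ with $w\in(\Z/\ell)^*$. By Lemmas \ref{overlattices} and \ref{normalform}, $\cC(K)$ is therefore the set of pairs $(\ell,w)$ with $\ell^2\mid d$ and $w\in\Z/\ell$ such that $w$ and $cw-1$ are units.

For $\ell=p^i$ with $i\ge1$, there are $p^{i-1}(p-1)$ such $w$ if $p\mid c$, and $p^{i-1}(p-2)$ otherwise. Summing over $1\le i\le\kappa_p$ and adding $1$ for $i=0$ gives $h_p$. For general $m,n,d$, condition \eqref{eqlcm} says that two of their $p$-parts are equal and divisible by the third. Since $\cC(K_{(p)})$ does not depend on the order of the summands, the case just treated gives $|\cC(K_{(p)})|=h_p$.

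If $m\ne n$, then $\Sigma$ is trivial, and Proposition \ref{components} finishes the proof. If $m=n$, then $\Sigma$ has order $2$, and exchanging the summands replaces $u$ by $u^{-1}$. The class $(\ell,w)$ is fixed if and only if $c\ell$ divides $u^2-1=cw(cw-2)$, that is, if and only if $\ell\mid cw-2$. So there are $h'$ fixed classes.
\end{proof}

\begin{corollary}\label{question}
Let $q$ be the largest odd number with $q^2\mid d$, and let $\sigma(q)$ be its number of divisors. The number of irreducible components of $\cE_d(d,d)$ is
\[
\frac12\Bigg(\sigma(q)+\prod_{p\mid q}\Big(1+(p-2)\frac{p^{v_p(q)}-1}{p-1}\Big)\Bigg).
\]
It equals $\sigma(q)$ if $q\in\{1,3\}$ and is larger otherwise.
\end{corollary}
\begin{proof}
Here $c=1$ and $h_2=1$. The class of $2$ is a unit modulo $\ell$ exactly when $\ell$ is odd, so $h'=\sigma(q)$. The factor at $p$ is at least $v_p(q)+1$, with equality only if $p=3$ and $v_p(q)=1$.
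\end{proof}

For example, if $p$ is an odd prime, then $\cE_{p^2}(p^2,p^2)$ has $(p+1)/2$ components. The two components of $\cE_9(9,9)$ found in \cite{AB} are thus the only ones, while $\cE_{25}(25,25)$ has three.

\section{Irreducibility of $\cE_D(D_1,\dots,D_r)$}\label{irr}
We fix types for which the locus is non-empty and a prime $p$, and we write $K$ for $K_{(p)}$ until Theorem \ref{irreducible}. Conditions (I)--(III) are those of the Introduction. Put $\widetilde P=P\rtimes\Sigma$. Note that $\Sigma$ preserves every vector $a(t)$.

A triple $(j,k,l)$ of distinct indices is a \emph{ladder at $u$} of width $b\ge1$ if $a(u)$ is supported on $\{j,k,l\}$ and
\[
a_j(u)-a_k(u)=a_l(u)=b,\qquad|a_j(v)-a_k(v)|=a_l(v)\in\{0,b\}\ \text{ for all }v>u.
\]
Then $s_j(u)=0$ and $s_k(u)=2b$. If also $s_i(u)=0$ for some $i\ne j$, then $i=l$ by \eqref{twoslacks}, and $(l,k,j)$ is a ladder too. So, keeping $k$ fixed, \emph{we may take as the first index of a ladder any $i$ with $s_i(u)=0$}.

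\begin{lemma}\label{ladder}
Let $(j,k,l)$ be a ladder at $u$, and let $S$ be a $u$-shadow. Then $Q_k^u$ has a symplectic form for which the stabiliser of $S$ in $P$ acts as the full symplectic group. If $\Sigma$ fixes $k$, the stabiliser of $S$ in $\widetilde P$ preserves this form up to scalars.
\end{lemma}
\begin{proof}
For each $v\ge u$, one of $s_j(v),s_k(v)$ is zero. By Lemma \ref{unique}(a) and descending induction, $P_j\times P_k$ is transitive on $u$-shadows. So the stabiliser $H$ of $S$ in $P$ maps onto $P_l$.

Let $w$ be the largest integer with $a_l(w)>0$. For $u\le v\le w$, let $R^v$ be the non-zero one among $Q_j^v$ and $Q_k^v$. The filtration in Lemma \ref{unique}(a) shows that, as $H$-modules, $R^w\cong G_l^w$, and $R^v$ is isomorphic to $R^{v+1}$ or to its dual for $v<w$. As $G_l^w$ is self-dual, we get $Q_k^u\cong G_l^w$, on which $H$ acts as $\Sp(G_l^w)$. The stabiliser in $\widetilde P$ normalises $H$, and the alternating form invariant under a full symplectic group is unique up to scalars. This gives the last assertion.
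\end{proof}

\subsection{Sufficiency}
\begin{proposition}\label{sufficiency}
If one of {\rm(I)--(III)} holds, then $|\cC(K)|=1$.
\end{proposition}
\begin{proof}
In case (I), Lemma \ref{scaling} reduces us to $K=0$. In the other two cases it reduces us to $t=1$. Case (III) is then the equality $h(2^i,2^i,2^i)=1$ in Theorem \ref{surfaces}.

Consider case (II) with $a(2)=0$, so that $pK=0$. We may assume that $s_k(1)=1$. By \eqref{dimension}, a gluing meets $K_j\oplus K_l$ in a line $\langle x+y\rangle$, where $x\in K_j$ and $y\in K_l$ are non-zero. As in Lemma \ref{overlattices}, this line determines the gluing up to $\Sp(K_k)$. The group $\Sp(K_j)\times\Sp(K_l)$ is transitive on such lines.

Finally consider case (II) with $a(2)\ne0$. After exchanging $j$ and $k$ if necessary, $(j,k,l)$ is a ladder at $2$ of width $b$. Moreover, $\delta(1)$ is supported on $\{j,k\}$, and $s_k(1)\in\{1,2b-1\}$. By Lemma \ref{unique}(a), $P$ is transitive on $2$-shadows. By Lemma \ref{unique}(b), an extension of a given $2$-shadow is determined up to $P$ by $J_k$, which is a line or a hyperplane in $Q_k^2$ according to the value of $s_k(1)$. The symplectic group is transitive on lines and on hyperplanes, so Lemma \ref{ladder} shows that $P$ is transitive on shadows. Lemmas \ref{liftshadow} and \ref{socle} now give $|\cC(K)|=1$.
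\end{proof}

\subsection{Necessity}
In this subsection \emph{we assume that $\Sigma$ is transitive on $\cC(K)$}. By Lemmas \ref{liftshadow} and \ref{allextend}, the group $\widetilde P$ is then transitive on $t$-shadows for every $t$. Fix a shadow $S$ and let $H^t$ be the stabiliser of $S^t$ in $\widetilde P$, so that $H^t\subset H^{t+1}$.

We call $t$ a \emph{break} if $a(t)$ is not flat and $a(t)\ne a(t+1)$. We shall see that there is at most one break and that it has the shape described in (II).

\begin{lemma}\label{topbreak}
If $t$ is a break and $a(t+1)=0$, then $a(t)$ has exactly three non-zero entries and $s_k(t)=1$ for some $k$.
\end{lemma}
\begin{proof}
Write $a=a(t)$. The $t$-shadows are the Lagrangians $M\subset G^t$ that meet each $G_i$ trivially. For $i<j$, pull back the form of $G_i$ to $M\cap(G_i\oplus G_j)$; the form of $G_j$ gives its negative. The sum of the ranks of these forms is invariant under $\widetilde P$. For a direct sum of blocks, it is twice the number of blocks with $|T|=2$. In the decomposition of Lemma \ref{blocks} there are at least $(|a|-3)/2$ such blocks.

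Suppose that all $s_i(a)\ge2$. We find a decomposition with at most $(|a|-4)/2$ such blocks, which is a contradiction. If the support $T$ of $a$ has three elements, then $a-2\eps_T$ is a polygon. If $a=\eps_T$ with $|T|=5$, we use a single block. In all other cases let $T$ consist of the positions of four largest entries. Then $s_i(a)\ge4$ for $i\notin T$, so $a-\eps_T$ is a polygon. In each case Lemma \ref{blocks} completes the decomposition.

So $s_k(a)=1$ for some $k$. Suppose that $a$ has at least four non-zero entries. By \eqref{twoslacks}, the index $k$ is unique, so $\Sigma$ fixes it. By \eqref{dimension}, $M$ meets $\bigoplus_{i\ne k}G_i$ in a line. By the construction in Lemma \ref{overlattices}, every line that lies in no single $G_i$ occurs. The number of non-zero components of a generator is invariant under $\widetilde P$ and can be either $2$ or $3$, which is again a contradiction.
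\end{proof}

\begin{lemma}\label{lowbreak}
If $t$ is a break and $a(t+1)\ne0$, then for some $j\ne k$ and $y\ge0$
\[
\delta(t)=c\eps_k+y(\eps_j+\eps_k),\qquad0<c<s_k(t+1),
\]
where $y=0$ or $s_j(t+1)=0$. Moreover, $\Sigma$ fixes $k$, every extension of $S^{t+1}$ has $\dim J_k=c$, and $H^{t+1}$ is transitive on the $c$-dimensional subspaces of $Q_k^{t+1}$.
\end{lemma}
\begin{proof}
Write $\delta=\delta(t)$. The number $\sum\dim J_i$ is invariant under $\widetilde P$. So by Lemma \ref{extend}, all admissible vectors have the same sum.

If $\delta$ were a non-flat polygon, it would have at least three non-zero entries, and there would be $k$ with $\delta_k>0$ and $s_k(t+1)>0$. Then both $0$ and $\eps_k$ would be admissible. Hence $c=-s_k(\delta)\ge0$ for some $k$. We have $c<s_k(t+1)$ because $s_k(t)>0$, and $c\eps_k$ is admissible.

Put $\eta=\delta-c\eps_k$, a polygon with $s_k(\eta)=0$. If $\eta$ had three or more non-zero entries, then $s_i(\eta)>0$ for all $i\ne k$, and $(c+1)\eps_k$ would be admissible. So $\eta=y(\eps_j+\eps_k)$. If $y$ and $s_j(t+1)$ were both positive, then $(c+1)\eps_k+\eps_j$ would be admissible. If $y=0$, then $c>0$ because $\delta\ne0$. If $s_j(t+1)=0$, then $c=s_j(t)>0$.

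Thus $\delta_k$ is larger than every other entry of $\delta$, so $\Sigma$ fixes $k$. By Lemma \ref{extend}, every $c$-dimensional subspace occurs as $J_k$. Any two extensions of $S^{t+1}$ differ by an element of $\widetilde P$, which necessarily lies in $H^{t+1}$. The remaining assertions follow.
\end{proof}

Call a representation \emph{primitive} if it has dimension at least $2$, is irreducible, and has no non-trivial direct sum decomposition whose summands are permuted by the group. The dual of a primitive representation is primitive.

If a group is transitive on the $c$-dimensional subspaces $J$ of $Q$, where $0<c<\dim Q$, then $Q$ is primitive. Indeed, for a proper non-zero subspace $R$, the number $\dim(J\cap R)$ is not constant. For a non-trivial decomposition, some but not all $J$ are sums of their intersections with the summands.

If in addition the group preserves a symplectic form up to scalars, then
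\begin{equation}\label{linehyp}
c=1\quad\text{or}\quad c=\dim Q-1,
\end{equation}
since for other $c$ the rank of the form on $J$ is not constant. In this case $J\cap J^\perp$ is a line.

\begin{lemma}\label{primitive}
Suppose that $\Sigma$ fixes $k$ and that $Q_k^u$ is a primitive representation of $H^u$. Then there is a ladder $(j,k,l)$ at $u$.
\end{lemma}
\begin{proof}
We use descending induction on $u$. For large $u$ the statement is vacuous, and if $a(u)=a(u+1)$ it follows at once from the induction hypothesis. So assume that $a(u)\ne a(u+1)$.

\emph{Case 1: $a(u)$ is flat.} Let $s_j(u)=0$; then $j\ne k$. By Lemma \ref{unique}(a), $Q_k^u$ has a filtration with successive quotients
\[
Q_k^{u+1},\qquad\bigoplus_{l\ne j,k}G_l^u,\qquad(Q_j^{u+1})^*.
\]
Suppose first that also $s_l(u)=0$ for some $l\ne j$. Then $a(u)$ and $a(u+1)$ are multiples of $\eps_j+\eps_l$, and $Q_k^{u+1}$ is a proper invariant subspace of dimension $|a(u+1)|$. So $a(u+1)=0$, and $(j,k,l)$ is a ladder.

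Otherwise $\Sigma$ fixes $j$, the filtration is invariant, and exactly one of the three quotients is non-zero. If it is the middle one, then $s_j(u+1)=s_k(u+1)=0$, so all $a(v)$ with $v>u$ are multiples of $\eps_j+\eps_k$. By primitivity there is exactly one $l\ne j,k$ with $G_l^u\ne0$, and $(j,k,l)$ is a ladder.

If it is the first or the last one, then $\delta(u)$ is supported on $\{j,k\}$. We can write $\{j,k\}=\{j',k'\}$, where $s_{j'}(u+1)=0$ and $Q_{k'}^{u+1}$ is primitive for $H^u$, hence for $H^{u+1}$. By induction and our freedom to choose the first index, there is a ladder $(j',k',l)$ at $u+1$. Since $a_l(u)=a_l(u+1)$ and $s_j(u)=0$, the triple $(j,k,l)$ is a ladder at $u$.

\emph{Case 2: $u$ is a break and $a(u+1)=0$.} We show that this is impossible. By Lemmas \ref{topbreak} and \ref{blocks} and transitivity, $M=S^u$ is a direct sum of one block with $|T|=3$ and of blocks with two indices, all contained in $T$. The dual of $Q_k^u$ is $M\cap\bigoplus_{i\ne k}G_i^u$. If $T=\{j,k,l\}$, the forms pulled back to this space from $G_j^u$ and $G_l^u$ have the same one-dimensional radical, which is an invariant line. If $k\notin T$, the dual of $Q_k^u$ is $M$, and the sum of the subspaces $M\cap(G_i^u\oplus G_j^u)$ is an invariant hyperplane. Both conclusions contradict primitivity.

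\emph{Case 3: $u$ is a break and $a(u+1)\ne0$.} This is impossible too. Let $k'$ be the index called $k$ in Lemma \ref{lowbreak}. Then $Q_{k'}^{u+1}$ is primitive. By induction and Lemma \ref{ladder}, it has a symplectic form that $H^{u+1}$ preserves up to scalars. The group $H^u$ preserves the subspace $J=J_{k'}$ given by $S^u$. By \eqref{linehyp}, it preserves the line $J\cap J^\perp$ and the hyperplane $J+J^\perp$.

If $k=k'$, then $Q_k^u=Q_k^{u+1}/J$ by \eqref{snake} and a count of dimensions, so $Q_k^u$ has an invariant hyperplane. If $k\ne k'$, let $M$ be the image of $S^u$ in $G^u$. By \eqref{snake}, the dual of $Q_k^u$ contains $(M+G_k^u)^\perp\supset M\cap G_{k'}^u\cong J$, so it has an invariant line. Again both conclusions contradict primitivity.
\end{proof}

\begin{proposition}\label{necessity}
If $\Sigma$ is transitive on $\cC(K)$, then one of {\rm(I)--(III)} holds.
\end{proposition}
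\begin{proof}
Assume that (I) fails. Then a break exists; let $t$ be any break. We claim that $a(t),a(t+1),\dots$ are as described in (II). If $a(t+1)=0$, this is Lemma \ref{topbreak}. Otherwise, Lemmas \ref{lowbreak} and \ref{primitive} give a ladder $(j,k,l)$ at $t+1$, of width $b$ say, and we can arrange that its first index is the $j$ of Lemma \ref{lowbreak}. By Lemma \ref{ladder} and \eqref{linehyp}, we have $c\in\{1,2b-1\}$. So $a(t)$ is supported on $\{j,k,l\}$, with $a_l(t)=b$ and $a_j(t)-a_k(t)=b-c=\pm(b-1)$. This proves the claim.

In particular $a(u)$ is flat for all $u>t$. Since this holds for every break, $t$ is the only one, and the non-flat polygons are $a(t')=\dots=a(t)$ for some $t'\le t$. If $t'=t$, then (II) holds.

Suppose that $t'<t$. All gluings of $K$ are isomorphic as groups, and by Lemma \ref{scaling} the same is true for $p^{t'-1}K$. From now on we use only this property, so we may assume that $t'=1$. Then $G^1=0$, so $U\subset pK$ is isotropic. Take a shadow $S$ and a gluing $L$ with $L[p]=S$. If some $v\in U$ lies in none of the spaces $S+U_i$, then
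\[
L_v=(L\cap v^\perp)+\langle v\rangle
\]
is Lagrangian with $L_v[p]=S\oplus\langle v\rangle$. This is a gluing of larger rank than $L$, which is impossible.

Hence $U/S$ is the union of the images of the three non-zero $U_i$. These images have positive codimensions $s_i(t)$. Three proper subspaces cover a vector space over $\F_p$ only if $p=2$ and they are distinct hyperplanes. So $p=2$, and the three non-zero entries of $a(t)$ equal $1$. If $a(t+1)\ne0$, then $a(t+1)=\eps_j+\eps_l$ for two of the indices, and both $U_j$ and $U_l$ have image $U^{t+1}/S^{t+1}$. This contradicts the distinctness of the hyperplanes. Therefore $a(t+1)=0$, and (III) holds.
\end{proof}

\begin{theorem}\label{irreducible}
A non-empty locus $\cE_D(D_1,\dots,D_r)$ is irreducible if and only if for every prime $p$ one of the conditions {\rm(I)--(III)} holds.
\end{theorem}
\begin{proof}
By Proposition \ref{components}, the locus is irreducible if and only if $\Sigma$ is transitive on $\prod_p\cC(K_{(p)})$. If so, $\Sigma$ is transitive on each factor, and Proposition \ref{necessity} applies. Conversely, if the conditions hold, then each factor is a point by Proposition \ref{sufficiency}.
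\end{proof}

\begin{example}
For $D=(1,p^2,p^2)$, $D_1=(p^3)$ and $D_2=(p,p^3)$, the non-zero polygons are $(2,1,2)$, $(2,1,1)$ and $(0,1,1)$. Condition (II) holds with $t=1$ and $l=1$, so the locus is non-empty and irreducible.

For $D=(1,1,1,p)$ and $D_1=D_2=(p,p^2)$, they are $(1,2,2)$ and $(0,1,1)$, and none of (I)--(III) holds. So, unlike for surfaces, a polarisation of square-free degree can give a reducible locus.
\end{example}

\section{Application to completely decomposable Jacobians}\label{appl}
Let $C$ be a smooth curve of genus $g\ge2$. An elliptic curve of exponent $d$ in $JC$ corresponds to a covering of an elliptic curve by $C$ that has degree $d$ and factors through no isogeny of degree greater than one \cite[Lemma~7.1]{AB}. Let $\mathcal M_g(d_1,\dots,d_g)$ be the locus of curves whose Jacobian is the sum of $g$ complementary elliptic curves, with coverings of degrees $d_1,\dots,d_g>1$. By \cite[Thm.~7.2]{AB}, the locus $\mathcal M_3(m,n,d)$ is non-empty exactly when \eqref{eqlcm} holds.

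\begin{theorem}\label{curves}\leavevmode
\begin{enumerate}
\item[(a)] If $\mathcal M_g(d_1,\dots,d_g)$ is non-empty, then each $d_i$ divides the least common multiple of the others.
\item[(b)] Let $m,n,d>1$ satisfy \eqref{eqlcm}. Then $\mathcal M_3(m,n,d)$ is irreducible if and only if $h(m,n,d)=1$. If $d\notin\{m,n\}$, it has as many irreducible components as $\cE_d(m,n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Corollary \ref{elliptic} with $d_0=1$.

For (b), take a very general point of a component of $\cE_{(1,1,1)}((m),(n),(d))$. Its abelian subvarieties are sums of the three given elliptic curves. None of these curves has exponent $1$, so the threefold is not a polarised product. The Torelli map identifies the moduli space of smooth genus $3$ curves with the open set of principally polarised threefolds that are not products (see \cite[Cor.~11.8.2]{BL}). So the components of $\mathcal M_3(m,n,d)$ correspond to those of $\cE_{(1,1,1)}((m),(n),(d))$.

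Here $K_0=0$, and the three other summands are those of Theorem \ref{surfaces}. Hence $|\cC(K)|=h(m,n,d)$. By Propositions \ref{necessity} and \ref{sufficiency}, $\Sigma$ is transitive on $\cC(K)$ only if this set is a point. If $d\notin\{m,n\}$, then $\Sigma$ and its action are the same as for $\cE_d(m,n)$, and Proposition \ref{components} gives the last assertion.
\end{proof}

\end{document}
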